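\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.7cm]{geometry}
\setlist[enumerate]{label={(\roman*)}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfw}{\mathsf{w}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sff}{\mathsf{f}}
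\newcommand{\sfm}{\mathsf{m}}
\newcommand{\sfv}{\mathsf{v}}
\newcommand{\pt}{\mathsf{p}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Eff}{\mathrm{Eff}}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Poles and residues of Weyl symmetric series]{Poles and residues of Weyl symmetric curve counting series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buelles and Moreira proved that the stable pair series of a Calabi--Yau 3-fold along the ruling of a ruled divisor are Weyl symmetric rational functions. We determine the poles of these functions: their location, the optimal bound on their order, and their principal parts. As a consequence, the invariants on one side of the reflection hyperplane determine all the others.

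For a Hirzebruch divisor we extend the Weyl symmetry to refined Donaldson--Thomas invariants. The poles become simple, and the residues satisfy Zamolodchikov's recursion. We also prove the conjecture of Buelles and Moreira on the Gromov--Witten series, with the optimal pole order. The method is a wall-crossing for rank one sheaves which acts by cluster mutations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Consider a Calabi--Yau 3-fold $X$ and a smooth divisor $\iota\colon W\hookrightarrow X$ which is a $\BP^1$-bundle $p\colon W\to C$ over a curve of genus $g$. Write $\sfw$ for the class of $W$ and $\sfb$ for the class of a fibre. Following \cite[Sections 1.1 and 2.1]{BM}, we assume throughout:
\begin{equation}\label{nef}\tag{$\diamondsuit$}
\text{the fibres of $p$ are the irreducible curves of degree $0$ for some nef class $A$.}
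\end{equation}
This is automatic unless $W$ is $\BF_0$ or $\BF_1$, see Lemma~\ref{lem:contraction}. From the Pandharipande--Thomas invariants of $X$ form the series
\[
\PT_\beta=\sum_{n,j\in\BZ}\PT_{\beta+j\sfb,n}\,(-q)^nQ^j,\qquad f_\beta=\frac{\PT_\beta}{\PT_0},\qquad F_\beta(Q)=Q^{-\sfw\cdot\beta/2}f_\beta .
\]
The last one depends only on $\beta$ modulo $\BZ\sfb$. Buelles and Moreira \cite[Theorem 1.1]{BM} proved that $f_\beta\in\BQ(q,Q)$, that $f_\beta$ is invariant under $q\mapsto q^{-1}$, and that
\begin{equation}\label{eq:weyl}
F_\beta(Q^{-1})=F_\beta(Q).
\end{equation}

Their theorem does not identify the denominator of $f_\beta$. Equation \eqref{eq:weyl} compares the expansions at $Q=0$ and $Q=\infty$, so to turn it into relations among the invariants one must know the poles in between. Our main result describes these poles completely.

Let $\sigma$ be the class of a section of $p$, and let $\Eff$ be the monoid of effective curve classes, including $0$. We have $f_\beta=0$ unless $\beta\in\Eff+\BZ\sfb$. For such $\beta$ and $k\in\BZ$, put
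\begin{align*}
d(\beta)&=\max\{d\geq0:\beta-d\sigma\in\Eff+\BZ\sfb\},\\
m_k(\beta)&=\max\{m\geq0: m(m+|k|)\leq d(\beta)\}.
\end{align*}
Write $[v]=v^{1/2}-v^{-1/2}$, and for $l\geq0$ define
\[
R_{\pm l}(u)=[u]^{-l}\prod_{i=1}^{l-1}[q^{\pm i}u]^{-2(l-i)} .
\]

\begin{theorem}\label{thm:main}
Let $\beta\in\Eff+\BZ\sfb$. If $g\geq1$, then $f_\beta\in\BQ(q)[Q^{\pm1}]$. If $g=0$, so that $W\cong\BF_e$, then the following hold.
\begin{enumerate}
\item We have
\[
f_\beta\cdot\prod_{k\in\BZ}(1-q^kQ)^{2m_k(\beta)}\in\BQ(q)[Q^{\pm1}].
\]
The bound is attained on every $X$: for $\beta=m(m+|k|)\sigma$ with $m\geq1$, the pole at $Q=q^k$ has order exactly $2m$.
\item For every $k\geq0$, the finite sum
\begin{equation}\label{eq:recursion}
\sum_{m\in\BZ}(-1)^{m+em(m+k)}\binom{m+k}{k}\frac{R_{k+2m}(u)}{R_k(u)}\,F_{\beta-m(m+k)\sigma}(q^{k+2m}u)
\end{equation}
is regular at $u^{1/2}=1$.
\end{enumerate}
\end{theorem}

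Here $\binom{m+k}{k}=(m+1)\cdots(m+k)/k!$, which vanishes for $-k\leq m\leq-1$. The term $m=0$ of \eqref{eq:recursion} is $F_\beta(q^ku)$, and all other nonzero terms involve smaller classes. Together with \eqref{eq:weyl}, part (ii) therefore gives every principal part of $F_\beta$ at a nonzero point. For instance, if $d(\beta)=1$, the only possible pole is at $Q=1$, where
\[
F_\beta(Q)=(-1)^e\,\frac{2F_{\beta-\sigma}(q^2)}{[q]^2[Q]^2}+\text{regular terms}.
\]
We obtain a substitute for the equality of the invariants in the classes $\beta$ and $\beta+(\sfw\cdot\beta)\sfb$, which fails for $g=0$.

\begin{corollary}\label{cor:dominant}
The invariants $\PT_{\beta,n}$ with $\sfw\cdot\beta\geq0$ determine all stable pair invariants of $X$ by a universal linear recursion.
\end{corollary}

\subsection{Refined invariants}
The multiple poles above arise from collisions of simple ones. Fix orientation data on $D^b(X)$ compatible with direct sums, which exists by Joyce and Upmeier \cite{JU}. The Hilbert scheme of curves of class $(\beta,n)$ then carries a monodromic mixed Hodge module $\CP$ of vanishing cycles \cite{BBDJS}. Let
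\[
\DT^y_{\beta,n}=\sum_{i,j}(-1)^i\dim\mathrm{Gr}_j H^i(\CP)\,y^j
\]
be its weight polynomial, normalized so that $\BL^{1/2}$ has weight polynomial $-y$. Define $\DT^y_\beta$, $f^y_\beta$ and $F^y_\beta$ as before, with $\DT^y$ in place of $\PT$. By the DT/PT correspondence \cite{Br11}, setting $y=1$ recovers $f_\beta$. Put $q_1=qy$ and $q_2=q^{-1}y$.

\begin{theorem}\label{thm:refined}
Let $W\cong\BF_e$. Then $f^y_\beta$ is a rational function of $Q$ over $\BQ(y)((q))$, and $F^y_\beta(Q^{-1})=F^y_\beta(Q)$. Its poles other than $0,\infty$ are simple and lie among the points $(q_1^nq_2^m)^{\pm1}$ with $m,n\geq1$ and $mn\leq d(\beta)$. The residues are
\begin{equation}\label{eq:zam}
\Res_{Q=q_1^nq_2^m}F^y_\beta(Q)\frac{dQ}{Q}
=-(-1)^{emn}\,F^y_{\beta-mn\sigma}(q_1^nq_2^{-m})
\prod_{\substack{-n<i\leq n,\ -m<j\leq m\\ (i,j)\neq(0,0)}}\frac{1}{[q_1^iq_2^j]} .
\end{equation}
\end{theorem}

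Recursions of this shape were discovered by Zamolodchikov for conformal blocks \cite{Za}. Yanagida \cite{Ya} proved the version for the five-dimensional $SU(2)$ instanton partition function, which corresponds to the local surface $K_{\BF_0}$. Theorem~\ref{thm:refined} says that the same recursion holds in every curve class of a compact 3-fold.

\subsection{Gromov--Witten invariants}
Theorem~\ref{thm:main} immediately gives
\[
f_\beta\big|_{q=e^{i\lambda}}\in\BC\big[Q^{\pm1},(1-Q)^{-1}\big]((\lambda)),
\]
which proves \cite[Conjecture 8.2]{BM}. The recursion also controls the connected series
\[
G_{h,\beta}(Q)=\sum_{j\in\BZ}\GW_{h,\beta+j\sfb}\,Q^j
\]
in each genus $h$.

\begin{theorem}\label{thm:gw}
Let $\beta\in\Eff+\BZ\sfb$ with $\beta\notin\BZ\sfb$. If $g\geq1$ or $d(\beta)=0$, then $G_{h,\beta}$ is a Laurent polynomial. Otherwise
\[
(1-Q)^{4d(\beta)+2h-2}\,G_{h,\beta}(Q)\in\BQ[Q^{\pm1}].
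\]
For $W\cong\BF_e$ and $\beta=d\sigma$, the value of this polynomial at $Q=1$ is $(-1)^{ed}\gamma_{h,d}$, where $\gamma_{h,d}$ depends on neither $X$ nor $e$. We have $\gamma_{h,2}=(-1)^{h-1}(3h+5)$, so the bound is attained in every genus.
\end{theorem}

For the local surface $K_W$ the bound is \cite[Theorem A.1]{BM}. The universality of the leading term extends to compact 3-folds the asymptotics predicted in \cite[Section 5]{KKV}.

\subsection{Outline}
Section~\ref{sec:stability} introduces $k$-stable sheaves for $k\in\BZ$. They have rank one and may have torsion along $W$. For $k\ll0$ they are ideal sheaves twisted by $\CO_X(rW)$. In Section~\ref{sec:hall} we pass from $k$ to $k+1$ by crossing one wall for each slope of sheaves on $C$. For $g\geq1$ the walls of finite slope do not change the invariants. For $g=0$ they act as mutations of the Kronecker cluster algebra, provided that all $r$ are kept in one generating series. Section~\ref{sec:comb} describes the limit of such a sequence of mutations. In Section~\ref{sec:poles} we identify the part with given $r$ as a shift of $F_\beta$, and this yields Theorems~\ref{thm:main} and~\ref{thm:refined}. Theorem~\ref{thm:gw} is proved in Section~\ref{sec:gw}.

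\subsection{Related work}
The proof in \cite{BM} builds on the work of Beentjes, Calabrese and Rennemo \cite{BCR}. Toda \cite{To16} studied the constraints imposed by a divisor $\BP^2$, also using objects whose first Chern class is a multiple of the divisor. Bryan and Pietromonaco \cite{BP} prove Laurent polynomiality for local orbifolds whose curve of singularities is not compact. For $g\geq1$, the absence of poles is what one expects from Wilson's deformation of $W$ to finitely many curves \cite{Wi} and the flop formula \cite{To13}. The main content of our results is the case $g=0$.

Our stability notion is adapted from the $m$-stable sheaves on blow-ups of Nakajima and Yoshioka \cite{NY}, see also \cite{Ko}. The boundedness argument follows Bridgeland's description of perverse ideal sheaves \cite{Br02}. The difference operators in Section~\ref{sec:comb} are those of Di Francesco and Kedem \cite{DFK} for the quantum $Q$-system of type $A_1$. Describing such operators by residue conditions goes back to Ginzburg, Kapranov and Vasserot \cite{GKV}. The sum over $r$ has the form of the Painlev\'e tau functions of \cite{GIL,BS}.

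Theorem~\ref{thm:refined} uses the integral identity in the preprint \cite{De}. The unrefined results do not depend on it. We do not treat refined invariants for $g\geq1$ or their rationality in $q$, and we do not treat the embeddings of $\BF_0$ and $\BF_1$ for which \eqref{nef} fails.

\subsection{Conventions}
A Calabi--Yau 3-fold is smooth and projective over $\BC$, with $\omega_X\cong\CO_X$ and $H^1(\CO_X)=0$. Curve classes are taken modulo torsion. Square roots of monomials are monomials in fixed symbols $q^{1/2},y^{1/2},u^{1/2},Q^{1/2}$.

We treat two cases together. In the \emph{numerical case}, $g$ is arbitrary, $y=1$ and $\Bbbk=\BQ$. In the \emph{refined case}, $g=0$ and $\Bbbk=\BQ(y^{1/2})$. We omit the superscript $y$. For a function $\phi$ and $c\geq0$, put $I_c=\{1-c,3-c,\dots,c-1\}$ and
\[
\phi_{(c)}(v)=\prod_{i\in I_c}\phi(y^iv),\qquad \phi_{(-c)}=1/\phi_{(c)} .
\]
For all integers $c,c'$ and either sign,
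\begin{equation}\label{eq:cocycle}
\phi_{(c+c')}(v)=\phi_{(c)}(y^{\mp c'}v)\,\phi_{(c')}(y^{\pm c}v).
\end{equation}
We use this notation for
\[
\vartheta(v)=1+v,\qquad \eta(v)=\big((1-yv)(1-y^{-1}v)\big)^{g-1},\qquad \zeta(v)=\frac1{[yv][y^{-1}v]} .
\]
If $g=0$, then $\zeta_{(c)}(v)=v^c\eta_{(c)}(v)$.

\section{Stability}\label{sec:stability}

\subsection{Geometry}

\begin{lemma}\label{lem:contraction}
Condition \eqref{nef} holds whenever $W\not\cong\BF_0,\BF_1$. Under \eqref{nef}, there is a birational morphism $\pi\colon X\to Y$ to a normal projective variety which contracts exactly the fibres of $p$. It satisfies $R\pi_*\CO_X=\CO_Y$, and $-W$ is $\pi$-ample.
\end{lemma}

\begin{proof}
Take $H$ ample with $H\cdot\sfb=2c$ and put $A'=H+cW$. This class is positive on curves not contained in $W$, and $A'|_W\equiv a\sfb$ for some $a$. So it satisfies \eqref{nef} if $a>0$. For $g\geq1$ this follows from $0<(H|_W)^2=4ac+8c^2(1-g)$. For $W=\BF_e$ with $e\geq2$, it follows because $W$ has degree $e-2\geq0$ on the negative section.

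If $A$ satisfies \eqref{nef}, then $A'+mA$ is big and satisfies \eqref{nef} for $m\gg0$. The basepoint-free theorem gives $\pi$. The last assertions follow from Grauert--Riemenschneider vanishing and $\sfw\cdot\sfb=-2$.
\end{proof}

From now on $A$ is the pullback of a very ample class on $Y$, and $a_0=A\cdot\sigma>0$. Then $A|_W\equiv a_0\sfb$ and $A\cdot W^2=-2a_0$.

\subsection{Sheaves on the divisor}
For $G\in\Coh(W)$ write $G(i)=G\otimes\CO_p(i)$. Define
\[
\Phi_k(V)=\iota_*\big(p^*V(k-1)\big),\qquad \CS_k=\Phi_k(\Coh C)\subset\Coh(X).
\]
Tensoring with $\CO_X(W)$ takes $\CS_k$ to $\CS_{k-2}$. Adjunction and relative duality give
\begin{equation}\label{eq:adj}
\begin{aligned}
\Hom(\CS_{k+1},\iota_*G)=0&\iff p_*G(-k)=0,\\
\Hom(\iota_*G,\CS_{k-1})=0&\iff R^1p_*G(-k)=0.
\end{aligned}
\end{equation}
Recall also that $Rp_*G=0$ if and only if $G\cong p^*V(-1)$ for some $V\in\Coh(C)$.

\begin{lemma}\label{lem:S}\hfill
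\begin{enumerate}
\item The exact functor $\Phi_k$ induces isomorphisms on $\Hom$ and $\Ext^1$, so $\CS_k$ is closed under extensions. Moreover $\Hom(\CS_{k+1},\CS_k)=\Ext^1(\CS_{k+1},\CS_k)=0$.
\item Objects of $\CS_{k+1}$ are quotients, and objects of $\CS_{k-1}$ are subsheaves, of objects of $\CS_k$.
\item A sheaf $S$ supported set-theoretically on $W$ with $\Hom(\CS_{k+1},S)=\Hom(S,\CS_{k-1})=0$ lies in $\CS_k$. In particular, a sheaf with $R\pi_*S=0$ lies in $\CS_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the projection formula and the exact sequence
\[
0\to\Ext^1_W(G,G')\to\Ext^1_X(\iota_*G,\iota_*G')\to\Hom_W(G,G'\otimes\omega_W).
\]
Part (ii) follows from the relative Euler sequence.

For (iii), let $S\neq0$, and let $m\geq0$ be maximal such that $S\to S(mW)$ is nonzero. The image is killed by the ideal of $W$, so it has the form $\iota_*G$. It is a quotient of $S$, so $R^1p_*G(-k)=0$. It is a subsheaf of $S(mW)$, so $p_*G(2m-k)=0$. If $m\geq1$, then (ii) gives $Rp_*G(-k)=Rp_*G(1-k)=0$, which forces $G=0$. Hence $m=0$, $S=\iota_*G$ and $Rp_*G(-k)=0$.

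If $R\pi_*S=0$, then $\pi_*$ vanishes on subsheaves of $S$ and $R^1\pi_*$ vanishes on its quotients. By \eqref{eq:adj}, the hypothesis holds with $k=0$.
\end{proof}

\subsection{Stable sheaves}

\begin{definition}
Let $E$ be a sheaf of rank one on $X$ which is torsion-free outside $W$ and has determinant $\CO_X(rW)$ for some $r\in\BZ$. We call $E$
\begin{enumerate}
\item \emph{$k$-semistable} if $\Hom(\CS_{k+1},E)=\Hom(E,\CS_{k-1})=0$,
\item \emph{$k$-stable} if $\Hom(\CS_k,E)=\Hom(E,\CS_{k-1})=0$,
\item a \emph{$k$-core} if $\Hom(\CS_k,E)=\Hom(E,\CS_k)=0$.
\end{enumerate}
We say that $E$ has class $(r,\beta,n)$ if $\ch(E)=e^{rW}(1-\beta-n\pt)$, where $\pt$ is the point class.
\end{definition}

By Lemma~\ref{lem:S}(ii), $k$-stable and $(k+1)$-stable sheaves are $k$-semistable, and a $k$-core is both $k$-stable and $(k+1)$-stable. If $E$ is $k$-stable, then $E(-rW)$ is $(k+2r)$-stable.

Fix $k$ and write $\Phi=\Phi_k$. The right adjoint of $\Phi$ on derived categories is
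\[
\Phi_R(E)=Rp_*\big(L\iota^*E\otimes\omega_W(1-k)\big)[-1].
\]
By Serre duality the left adjoint is $\Phi_R\otimes\omega_C^{-1}[2]$. For a sheaf $E$, the complex $\Phi_R(E)$ has cohomology sheaves $V^i(E)$ in degrees $i=0,1,2$, and
\begin{equation}\label{eq:V}
\Hom(\Phi K,E)=\Hom(K,V^0(E)),\qquad \Hom(E,\Phi K)=\Hom(V^2(E)\otimes\omega_C^{-1},K).
\end{equation}

\begin{lemma}\label{lem:filtration}
Let $E$ be $k$-semistable and $S\in\CS_k$.
\begin{enumerate}
\item Morphisms $S\to E$ and $E\to S$ have image in $\CS_k$. The cokernel of the former, the kernel of the latter, and all extensions between $E$ and $S$ are $k$-semistable.
\item $E$ has a filtration with factors $(\Phi K',E_0,\Phi K'')$, listed from subsheaf to quotient, where $E_0$ is a $k$-core and $K''\subset V^1(E_0)$.
\item $E$ has a filtration with factors $(\Phi L',E_0',\Phi L'')$, where $E'_0$ is a $k$-core and $L'$ is a quotient of $V^1(E_0')\otimes\omega_C^{-1}$.
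\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:S}(iii) and (i). By (i) and \eqref{eq:V}, a $k$-semistable sheaf has a largest subsheaf and a largest quotient in $\CS_k$.

Let $\Phi K'$ be the largest such subsheaf of $E$. Since $\CS_k$ is closed under extensions, $E/\Phi K'$ is $k$-stable. For the same reason the kernel $E_0$ of its largest quotient $\Phi K''$ is a $k$-core. Thus $V^0(E_0)=V^2(E_0)=0$, and the extension class is a morphism $K''\to V^1(E_0)$. Its kernel lifts to a subsheaf of $E/\Phi K'$, so it is zero. This proves (ii). For (iii), remove the largest quotient first and use the left adjoint.
\end{proof}

\subsection{Boundedness}
Let $\sfs$ and $\sff$ be the classes of $\Phi_k(\CO_C)$ and $\Phi_k(\CO_c)$, for $c\in C$, and let $\Lambda_k=\BZ\sfs\oplus\BZ\sff$.

\begin{proposition}\label{prop:bounded}
For every $k$ and every class $\alpha$, the $k$-cores with Chern character in $\alpha+\Lambda_k+\BZ_{\geq0}\pt$ form a bounded family.
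\end{proposition}

\begin{proof}
By twisting, it suffices to treat $k=0$ and $k=1$.

\emph{Step 1.} Let $E$ be $0$-semistable and $m\geq0$. By \eqref{eq:adj} and Lemma~\ref{lem:S}(ii), $R^1\pi_*$ vanishes on $E(-mW)|_W$. Serre vanishing and descending induction on $m$ give $R^1\pi_*E=0$. Similarly, $\pi_*$ vanishes on the kernel of $E(mW)\to E((m+1)W)$. So $\pi_*E\to\pi_*E(mW)$ is injective for all $m$, and $\pi_*$ vanishes on the torsion subsheaf of $E$. Thus $I=\pi_*E$ is torsion-free of rank one, with trivial determinant outside the curve $\pi(W)$. It is therefore the ideal of a subscheme of $Y$ of dimension at most one, with Hilbert polynomial
\[
\chi(\CO_X(mA))-\chi(E(mA))=h_1(E)\,m+h_0(E).
\]
In particular $h_1(E)\geq0$, and $h_0(E)$ is bounded below in terms of $h_1(E)$.

\emph{Step 2.} Let $k=0$. Adding $\Lambda_0$ does not change $h_0,h_1$, and adding $\pt$ lowers $h_0$. So the ideals $I$ attached to our cores $E$ form a bounded family. A local presentation of $I$ shows that $R^1\pi_*\pi^*I=0$ and that $I\to\pi_*\pi^*I$ is surjective. Hence $R\pi_*$ takes the counit $\pi^*I\to E$ to an isomorphism. As the fibres of $\pi$ have dimension at most one, the kernel and cokernel of the counit have $R\pi_*=0$, so they lie in $\CS_0$. Since $E$ is a core, the cokernel vanishes, and the kernel is the image of $\Phi_0V^0(\pi^*I)\to\pi^*I$. So $E$ ranges over a bounded family.

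By Lemma~\ref{lem:filtration}, with $K'=0$ or $L''=0$, the $0$-stable and the $1$-stable sheaves of a fixed class also form bounded families.

\emph{Step 3.} Let $E$ be a $1$-core with Chern character $\alpha+a\sfs+c\sff+j\pt$, where $j\geq0$. Here $\sfs$ and $\sff$ are the classes of the structure sheaves of $W$ and of a fibre. Both $E$ and $E(W)$ are $0$-semistable. Up to additive constants, $h_1(E)=-aa_0$ and $h_1(E(W))=aa_0$. So $a$ is bounded. For fixed $a$, up to additive constants, $h_0(E)=-c-j$ and $h_0(E(W))=c-j$. Both are bounded below, so only finitely many classes occur. Since $E$ is $1$-stable, Step 2 finishes the proof.
\end{proof}

\subsection{Limit stability}

\begin{proposition}\label{prop:limit}
If $k\leq0$ and there is a $k$-stable sheaf of class $(0,\beta,n)$, then $A\cdot\beta\geq0$. For fixed $(\beta,n)$ and $k\ll0$, the $k$-stable sheaves of class $(0,\beta,n)$ are exactly the ideal sheaves of this class.
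\end{proposition}

\begin{proof}
Let $H$ be very ample. We first show that every subscheme $Z\subset X$ of dimension at most one satisfies
\begin{equation}\label{eq:cast}
\chi(\CO_Z)\geq-(A\cdot Z)(H\cdot Z).
\end{equation}
Two general sections of $A$ define a morphism $\psi\colon Z\to\pi(Z)\to\BP^1$, where the second map is finite. The generic fibre of $\psi$ has length $\ell=A\cdot Z$. Sections of $\ell H$ span the functions on such a scheme, so $\psi_*\CO_Z(\ell H)$ is generically globally generated and has no $H^1$. Also $R^1\psi_*\CO_Z(\ell H)=0$, because $\CO_Z(\ell H)$ is globally generated and $R^1\pi_*\CO_X=0$. Hence $\chi(\CO_Z(\ell H))\geq0$, which is \eqref{eq:cast}.

Let $E$ be $k$-stable of class $(0,\beta,n)$, with torsion subsheaf $T$. The kernels of the maps $T\to T(iW)$ filter $T$, with factors $\iota_*G_i\subset E(iW)$ for $i\geq0$. By \eqref{eq:adj}, $p_*G_i(1-k)=0$. For a general fibre $B$, Riemann--Roch then gives
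\[
A\cdot\ch_2(\iota_*G_i)=a_0\,\chi(G_i|_B)\leq a_0(k-1)\rk G_i .
\]
We have $E/T\cong I_Z(-mW)$ with $m=\sum\rk G_i$. Therefore
\[
A\cdot\beta=A\cdot Z+a_0m^2-A\cdot\ch_2(T)\geq a_0m(m+1-k).
\]
This proves the first claim, and it shows that $m=0$ for $k\ll0$.

In that case each $G_i$ is supported on fibres, has no zero-dimensional subsheaf, and satisfies $\chi(G_i(1-k))\leq0$. So $\ch_2(T)=j\sfb$ and $\chi(T)\leq(k-1)j$, with $j\geq1$ if $T\neq0$. The curve $Z$ has class $\beta+j\sfb$, and \eqref{eq:cast} gives
\[
n+(k-1)j\geq\chi(\CO_Z)\geq-(A\cdot\beta)(H\cdot\beta+jH\cdot\sfb).
\]
For $k\ll0$ this excludes all $j\geq1$. Conversely, ideal sheaves of a fixed class form a bounded family, so they are all $k$-stable for $k\ll0$ by \eqref{eq:adj}.
\end{proof}

\section{Hall algebras and wall-crossing}\label{sec:hall}

\subsection{Walls}
Fix $k$, and write $\Phi=\Phi_k$. For a class $\alpha=(r,\beta,n)$ put
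\[
\rho=\chi(\alpha,\sff)=k+2r,\qquad \nu=\chi(\sfs,\alpha).
\]
Since $\chi(\sfs,\sff)=2$, adding the class of $\Phi K$ changes $(\rho,\nu)$ by $(2\rk K,2\deg K)$.

Give torsion sheaves on $C$ the slope $\infty$. For $\delta\in[-\infty,\infty]$, let $(\CT_\delta,\CF_\delta)$ be the torsion pair on $\Coh(C)$ formed by the sheaves with Harder--Narasimhan slopes $\geq\delta$ and $<\delta$. Define $(\CT_{\delta+},\CF_{\delta+})$ with $>\delta$ and $\leq\delta$ instead. A $k$-semistable sheaf $E$ is \emph{$(k,\delta)$-stable} if
\[
\Hom(\Phi\CT_\delta,E)=\Hom(E,\Phi\CF_\delta)=0,
\]
and likewise for $\delta+$. Thus $(k,-\infty)$-stable means $k$-stable, and $(k,\infty+)$-stable means $(k+1)$-stable.

By \eqref{eq:V}, the condition says that $V^0(E)\in\CF_\delta$ and $V^2(E)\otimes\omega_C^{-1}\in\CT_\delta$. On a bounded family it is therefore constructible and changes at finitely many $\delta$. On such a family it agrees for $\pm\delta\gg0$ with $(k,\pm\infty)$-stability.

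Stable sheaves are simple. Indeed, after subtracting a scalar, an endomorphism has image supported on $W$. By Lemma~\ref{lem:S}(iii), this image lies in $\Phi(\CT_\delta\cap\CF_\delta)=0$.

\begin{lemma}\label{lem:finite}
Consider $k$-semistable sheaves with class in a fixed coset of $\Lambda_k$. The following hold, also with $\delta+$ in place of $\delta$.
\begin{enumerate}
\item The number $\rho$ is bounded below. On $k$-stable sheaves it is also bounded above.
\item Fix $\rho$ and $c$. The sheaves with $\nu\geq c$ which are $(k,\delta)$-stable for some $\delta\in[-\infty,0]$ form a bounded family. So do those with $\nu\leq c$ which are $(k,\delta)$-stable for some $\delta\in[0,\infty]$.
\item For $\delta\in\BR$, the $(k,\delta)$-stable sheaves with fixed $\rho$ form a bounded family. If $g=0$, only finitely many $\rho$ occur.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the two filtrations of Lemma~\ref{lem:filtration}. Their cores are bounded by Proposition~\ref{prop:bounded}, and so are the ranks of $K''$ and $L'$. This proves (i), since $K'=0$ for $k$-stable sheaves.

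For a $(k,\delta)$-stable sheaf we have $K'\in\CF_\delta$ and $L''\in\CT_\delta$. Fixing $\rho$ bounds their ranks. If $\delta$ is bounded above, then $\deg K'$ and $\deg K''$ are bounded above, and hence so is $\nu$. A lower bound for $\nu$ then bounds both degrees, and so bounds $K'$ and $K''$. If $\delta$ is bounded below, the dual argument applies to $L'$ and $L''$. This proves (ii) and the first part of (iii).

If $g=0$ we may assume $\delta\in\BZ$. The function $\deg-\delta\rk$ is bounded above on $K''$ and below on $L'$. It is nonnegative on $L''$, and it is at most $-\rk K'$ on $K'$. The class $[K']+[K'']-[L']-[L'']$ takes finitely many values, so $\rk K'$ is bounded.
\end{proof}

Let $\CM_\delta$ be the constructible substack of $(k,\delta)$-stable sheaves in the stack of coherent sheaves on $X$. Let $\CW_\delta$ be the image under $\Phi$ of the semistable sheaves of slope $\delta$, including $0$. The stack of sheaves on $C$ is smooth, so by Lemma~\ref{lem:S}(i) the functor $\Phi$ embeds it as an open substack. We use the motivic Hall algebra of $\Coh(X)$ as in \cite{Br12}, where the left factor of a product is the subsheaf.

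\begin{lemma}\label{lem:hall}
For $\delta\in\BR\cup\{\infty\}$ we have $[\CW_\delta]*[\CM_\delta]=[\CM_{\delta+}]*[\CW_\delta]$.
\end{lemma}

\begin{proof}
Both products are finite in each class by Lemma~\ref{lem:finite}. Consider the $k$-semistable $E$ with $\Hom(\Phi\CT_{\delta+},E)=\Hom(E,\Phi\CF_\delta)=0$. By Lemma~\ref{lem:filtration}(i), every extension counted on either side is such a sheaf. Conversely, let $\Phi K'$ be the largest subsheaf of such an $E$ in $\CS_k$. The $\CT_\delta$-part of $K'$ gives the unique subsheaf in $\CW_\delta$ with quotient in $\CM_\delta$. Dually, $E$ has a unique quotient in $\CW_\delta$ with kernel in $\CM_{\delta+}$.
\end{proof}

\subsection{Integration}
In the numerical case we use two results.
\begin{enumerate}[label=(\alph*)]
\item The Euler characteristic weighted by the Behrend function is a Poisson homomorphism on the semiclassical Hall algebra. The bracket on the target is $\{z^\alpha,z^{\alpha'}\}=(-1)^{\chi(\alpha,\alpha')}\chi(\alpha,\alpha')z^{\alpha+\alpha'}$. See \cite{JS} and \cite[Theorem 5.1]{Br12}.
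\item The element $(\BL-1)\log[\CW_\delta]$ is regular, so (a) applies to it. This is Joyce's no-poles theorem \cite[Theorem 8.7]{Jo} for semistable sheaves on $C$, in the form of \cite[Section 6]{Br11}.
\end{enumerate}
Since stable sheaves are simple, $(\BL-1)[\CM_\delta]$ is regular. We let $-D_\delta(\alpha)$ be the coefficient of $z^\alpha$ in its integral.

In the refined case, the stack of sheaves on $X$ carries the Donaldson--Thomas module $\CP$ \cite{BBBJ,De}. On a smooth open substack of dimension $d$, it is $\BL^{-d/2}$ twisted by a local system of order at most two. We use the integral identity proposed in \cite{KS}, in the following form proved by Descombes \cite[Theorem 1.2]{De}.
\begin{enumerate}[label=(c)]
\item On the stack of sequences $0\to E_1\to E\to E_2\to0$, with $E_i$ of class $\alpha_i$, let $\mathrm{ev}$ and $\mathrm{gr}$ be the maps to $E$ and to $(E_1,E_2)$. If the orientation is compatible with direct sums, then
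\[
\mathrm{gr}_!\,\mathrm{ev}^*\CP\cong(\CP\boxtimes\CP)\otimes\BL^{\chi(\alpha_1,\alpha_2)/2}.
\]
\end{enumerate}
By base change, the weight series of $H^*_c(-,\CP)$ takes the Hall product to the product $z^\alpha*z^{\alpha'}=(-y)^{\chi(\alpha,\alpha')}z^{\alpha+\alpha'}$. We let $D_\delta(\alpha)$ be $(y^{-1}-y)$ times the weight series of $\CM_\delta$ in class $\alpha$.

In both cases, the open substack of ideal sheaves of class $(0,\beta,n)$ has invariant $\DT_{\beta,n}$.

\begin{lemma}\label{lem:twist}
For every $r$, the open substack of sheaves $I_Z(rW)$ of class $(r,\beta,n)$ has invariant $\DT_{\beta,n}$.
\end{lemma}

\begin{proof}
Tensoring with $\CO_X(W)$ preserves the Behrend function and the shifted symplectic form. It remains to compare orientations in the refined case. Let $T$ be the reduced Hilbert scheme. As $T$ is projective, two square roots of a line bundle on $T$ are isomorphic as soon as their underlying line bundles are.

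The orientation assigns to each perfect complex $E$ on $X\times T$ a square root $o(E)$ of $\det R\Hom(E,E)$. For an exact triangle $E'\to E\to E''$,
\[
o(E)\cong o(E')\otimes o(E'')\otimes\det R\Hom(E',E''),
\]
by \cite{JU}. For a perfect complex $G$ on $W\times T$ put
\[
\Delta(G)=o\big(\iota_*(G\otimes\omega_W)\big)\otimes\det R\Hom_W(G,G)^{-1}.
\]
Serre duality on $W$ gives
\[
\det R\Hom_X(\iota_*G,\iota_*G')\cong\det R\Hom_W(G,G')\otimes\det R\Hom_W(G',G).
\]
So $\Delta$ is multiplicative in triangles and has trivial square. The triangle $E\to E(W)\to\iota_*(L\iota^*E\otimes\omega_W)$ and Serre duality give $o(E(W))\cong o(E)\otimes\Delta(L\iota^*E)$.

Since $W\cong\BF_e$, the group $K_0(W\times T)$ is generated by products $L\boxtimes U$ of a line bundle on $W$ and a vector bundle on $T$. For these, $\Delta$ is pulled back from a line bundle with trivial square on $BGL_{\rk U}$. Such a line bundle is trivial. Hence $\Delta$ is trivial.
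\end{proof}

\subsection{The wall-crossing formula}
If $\CW_\delta\neq0$, let $\sfv\in\Lambda_k$ be its primitive class. Products in the next statement are the ordinary commutative ones.

\begin{proposition}\label{prop:wall}
Put $c=\chi(\sfv,\alpha)$. The series $\sum D_{\delta+}(\alpha)z^\alpha$ is obtained from $\sum D_\delta(\alpha)z^\alpha$ by multiplying each $z^\alpha$ by
\begin{enumerate}
\item $\eta_{(c)}\big((-1)^cz^{\sfv}\big)$ if $\delta=\infty$, where $\sfv=\sff$,
\item $\vartheta_{(c)}\big((-1)^{c+1}z^{\sfv}\big)$ if $g=0$ and $\delta=j\in\BZ$, where $\sfv=\sfs+j\sff$,
\item $1$ in all other cases.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\CW^m$ be the part of $\CW_\delta$ of class $m\sfv$. Send $[\mathcal Z\to\CW^m]$ to $(-y)^{-\dim\CW^m}t^m$ times the virtual Poincar\'e series of $\mathcal Z$, with $\BL\mapsto y^2$. This map is multiplicative because $\Coh(C)$ is hereditary. Let $J(t)$ be the image of $[\CW_\delta]$. We claim that the multiplier is
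\begin{equation}\label{eq:J}
J((-y)^ct)/J((-y)^{-c}t),\qquad t=z^{\sfv},
\end{equation}
specialized at $y=1$ in the numerical case.

In the refined case $\CW^m$ is simply connected. Indeed, it is either $BGL_m$, or it is smooth and contains $[\mathfrak{gl}_m/GL_m]$ as a dense open substack. So $J(t)$ is the integral of $[\CW_\delta]$, and \eqref{eq:J} follows from Lemma~\ref{lem:hall} and (c). In the numerical case the Behrend function of $\CW^m$ is $(-1)^{\dim\CW^m}$. The integral of $(\BL-1)\log[\CW_\delta]$ is therefore $\sum w_mt^m=\lim_{y\to1}(y^2-1)\log J(t)$. By Lemma~\ref{lem:hall}, (a) and (b), the multiplier is $\exp\sum(-1)^{mc}mc\,w_mt^m$. This is the limit of \eqref{eq:J}.

In case (i), sorting the sections of a torsion sheaf by their image gives
\[
J(y^2t)/J(t)=\sum_m[\mathrm{Sym}^mC]\,t^m .
\]
This is $1/((1-t)(1-y^2t))$ for $g=0$, and it is $(1-t)^{2g-2}$ at $y=1$. In case (ii), $J(t)=\sum_m(-y)^{m^2}t^m/[GL_m]$, so $J(y^2t)/J(t)=1-yt$. In both cases \eqref{eq:J} telescopes to the stated formula.

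Finally let $g\geq1$ and $\delta\in\BQ$. Tensoring with $\Pic^0(C)$ preserves $(\BL-1)\log[\CW_\delta]$, and it permutes transitively the fibres of the determinant map on $\CW^m$. So $w_m$ is a multiple of the Euler characteristic of $\Pic^0(C)$, which is zero.
\end{proof}

\section{Combinatorics of the wall-crossing formula}\label{sec:comb}

Equip $\Bbbk(u^{1/2})((x))$ with the associative product
\[
x^\rho\phi(u)*x^{\rho'}\phi'(u)=x^{\rho+\rho'}\phi(y^{-\rho'}u)\,\phi'(y^{\rho}u).
\]
Juxtaposition still denotes the commutative product. For $j\in\BZ$, define a continuous linear map on $\Bbbk[u^{\pm1/2}]((x))$ by
\[
\mu_j\big(x^\rho u^{-\nu/2}\big)=x^\rho u^{-\nu/2}\,\vartheta_{(\nu-j\rho)}(x^2u^{-j}).
\]
By \eqref{eq:cocycle}, $\mu_j$ is an automorphism for $*$. So is the \emph{rescaling} by a nonzero function $\phi$, which multiplies the coefficient of $x^\rho$ by $\phi_{(\rho)}(u)$.

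\begin{proposition}\label{prop:cluster}
Let $Z^j\in\Bbbk[x^{\pm1},u^{\pm1/2}]$, for $j\in\BZ$, satisfy $Z^{j+1}=\mu_j(Z^j)$. Assume that all exponents of $x$ have the same parity. Then there is a series $Z=\sum_\rho Z_\rho(u)x^\rho\in\Bbbk(u^{1/2})((x))$ whose expansions at $u=0$ and $u=\infty$ are the coefficientwise limits of $Z^j$ for $j\to-\infty$ and $j\to\infty$, respectively.

Suppose further that $Z_\rho=0$ for $\rho\gg0$. Let $k,N\geq0$ have the given parity, with $Z_\rho=0$ for $\rho<-N$.
\begin{enumerate}
\item We have $Z_0(u^{-1})=Z_0(u)$.
\item The function $Z_{-k}(u)\prod_l[y^lu]$ is a Laurent polynomial in $u^{1/2}$. The product is over $l\equiv k\bmod2$ with $k<|l|\leq N$.
\item In the refined case, for $m\geq1$ and $l=k+2m$,
\[
\Res_{u=y^l}Z_{-k}(u)\frac{du}u=\frac{Z_{-l}(y^k)}{\prod_{a=1}^m[y^{2a}]\prod_{a=1}^{m-1}[y^{2a}]} .
\]
\item In the numerical case, for every polynomial $P$, the function
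\[
\sum_\rho\sqrt{-1}^{\,\rho}\,P(\rho)\,[u]^\rho Z_\rho(u)
\]
has a pole of order at most $\deg P$ at $u^{1/2}=1$. If $N=k+2m$ with $m\geq1$, then $[u]^{2m}Z_{-k}(u)$ takes the value $\binom Nm Z_{-N}(1)$ there.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the limit.} Put
\[
\sfm_i=x^{-1}u^{i/2},\qquad \xi_i=x^{-1}u^{i/2}+xu^{-i/2}\zeta(u).
\]
Direct multiplication gives, with $c=b-a$,
\[
y^{c/2}\,\xi_a*\xi_b=x^{-2}u^{\frac{a+b}2}+x^2u^{-\frac{a+b}2}\zeta_{(2)}(u)
+\frac1{[u]}\left(\frac{(y^{-2}u)^{-c/2}}{[y^{-2}u]}+\frac{(y^2u)^{c/2}}{[y^2u]}\right).
\]
Comparing $c=1$ with $c=-1$, and $c=2$ with $c=0$, we find
\[
\xi_{j}*\xi_{j-1}=y\,\xi_{j-1}*\xi_{j},\qquad \xi_{j-1}*\xi_{j+1}=y^{-1}\xi_j*\xi_j+1 .
\]
The monomials $\sfm_{j-1},\sfm_j$ generate the lattice of monomials and satisfy the first relation. So there is a continuous $*$-homomorphism $\psi_j$ with $\sfm_{j-1}\mapsto\xi_{j-1}$ and $\sfm_j\mapsto\xi_j$. We have
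\[
\mu_j(\sfm_j)=\sfm_j,\qquad \mu_j(\sfm_{j-1})*\sfm_{j+1}=y^{-1}\sfm_j*\sfm_j+1 .
\]
Hence $\psi_{j+1}\circ\mu_j=\psi_j$, and $Z=\psi_j(Z^j)$ is independent of $j$.

The functions $\zeta(u)$ and $u\zeta(u)$ are regular at $0$ and $\infty$. So $\psi_j$ multiplies each monomial by a series $1+\sum_{i\geq1}(x^2u^{-j})^i\phi_i(u)$ in which all $\phi_i$ are regular at $0$ and $\infty$. Writing $Z^j_\rho$ for the coefficient of $x^\rho$ in $Z^j$, we get
\[
\ord_{u=0}(Z_\rho-Z^j_\rho)\geq\min_{i\geq1}\big(\ord_{u=0}Z^j_{\rho-2i}-ij\big).
\]
The lowest power of $x$ in $Z^j$ does not depend on $j$. By induction on $\rho$, the right side tends to infinity as $j\to-\infty$. The argument at $u=\infty$, for $j\to\infty$, is the same.

\emph{Step 2: generators.} Now let $Z$ be a Laurent polynomial in $x$. On the domain of Laurent polynomials in $x$ over $\Bbbk(u^{1/2})$, consider the $*$-automorphism
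\[
w\big(x^\rho\phi(u)\big)=x^{-\rho}\,\zeta_{(-\rho)}(u)\,\phi(u^{-1}).
\]
It fixes every $\xi_i$. Since $Z^1$ is a Laurent polynomial, $\xi_0^{*a}*\xi_1^{*a}*Z$ is a $*$-polynomial in $\xi_0,\xi_1$ for $a\gg0$. Therefore $w(Z)=Z$. This proves (i), and it shows that $Z_\rho=0$ for $\rho>N$.

If $N>0$, the lowest term of $\xi_0^{*(N-1)}*\xi_i$ is a nonzero multiple of $x^{-N}u^{i/2}$. Subtracting such products, we can remove successively all negative powers of $x$ from $Z$. The remainder is fixed by $w$, so it is independent of $x$. It lies in the image of $\psi_1$, so its lowest coefficient is a Laurent polynomial. We conclude:
\begin{quote}
$Z$ is a linear combination of $*$-products of at most $N$ elements $\xi_i$, plus a polynomial in $u^{1/2}+u^{-1/2}$.
\end{quote}

\emph{Step 3: the numerical case.} In a product of $N'$ factors $\xi_i$, the coefficient of $x^{2m-N'}$ is $[u]^{-2m}$ times a sum of $\binom{N'}m$ monomials. This proves (ii) and the second part of (iv).

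Substitute $u=e^a$ and $x=\sqrt{-1}\,e^b[u]$. Then $a\xi_i$ lies in the ideal $(a,b)$ of $\BC[[a,b]]$, so a product of $N'$ factors lies in $a^{-N'}(a,b)^{N'}$. Its $i$-th derivative in $b$, at $b=0$, has a pole of order at most $i$. This proves the first part of (iv).

\emph{Step 4: the refined case.} Let $\theta(u)=[yu]$. Let $Z$ act on functions of $u^{1/2}$ by
\[
(Z\cdot\phi)(u)=\sum_\rho a_\rho(u)\,\phi(y^{2\rho}u),\qquad a_\rho(u)=\sqrt{-1}^{\,\rho}\,(\theta_{(\rho)}Z_\rho)(y^\rho u).
\]
This formula defines an action of the $*$-algebra, with
\[
(\xi_i\cdot\phi)(u)=\sqrt{-1}\,y^{-i/2}\,\frac{u^{-i/2}\phi(y^2u)-u^{i/2}\phi(y^{-2}u)}{[u]} .
\]
If $\phi$ is a symmetric Laurent polynomial in $u^{1/2}$, the numerator is antisymmetric and so divisible by $[u]$. By Step 2, $Z$ preserves symmetric Laurent polynomials.

Put $t_\rho=y^\rho u^{1/2}+y^{-\rho}u^{-1/2}$. It follows that $\sum_\rho a_\rho P(t_\rho)$ is a Laurent polynomial, for every polynomial $P$ with Laurent polynomial coefficients. Note that
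\[
t_\rho-t_{\rho'}=[y^{\rho-\rho'}][y^{\rho+\rho'}u].
\]
Let indices run through $\{-N,2-N,\dots,N\}$, and take $P(t)=\prod_{\rho'\neq\rho}(t-t_{\rho'})$. We find that $\theta_{(\rho)}Z_\rho\prod_{\rho'\neq\rho}[y^{\rho'}u]$ is a Laurent polynomial. For $\rho=-k$ this is (ii), because $\theta_{(k)}(u)=[y^{2-k}u][y^{4-k}u]\cdots[y^ku]$.

For (iii), enlarge $N$ so that $N\geq l$, and take $P(t)=\prod_{\rho'\neq-k,-l}(t-t_{\rho'})$. At $u=y^{k+l}$ we have $P(t_{-k})=P(t_{-l})\neq0$, and $a_{-k},a_{-l}$ have at most simple poles. So their residues cancel:
\[
\Res_{u=y^l}\frac{Z_{-k}}{\theta_{(k)}}\frac{du}u=(-1)^{m-1}\Res_{u=y^k}\frac{Z_{-l}}{\theta_{(l)}}\frac{du}u .
\]
By (ii), $Z_{-l}$ is regular at $y^k$. We have $\theta_{(k)}(y^l)=\prod_{a=m+1}^{m+k}[y^{2a}]$. The nonvanishing factors of $\theta_{(l)}(y^k)$ have product $(-1)^{m-1}\prod_{a=1}^{m-1}[y^{2a}]\prod_{a=1}^{m+k}[y^{2a}]$. This proves (iii).
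\end{proof}

\section{Functional equation and poles}\label{sec:poles}

\subsection{Generating series}
Fix $r$ and $\beta$. For $\rho\in\BZ$ put $k=\rho-2r$, and define the series of $k$-stable sheaves
\[
D^\rho=D^\rho_{r,\beta}=\sum_{j,n}D_{-\infty}(r,\beta+j\sfb,n)\,(-q)^nQ^j .
\]
Let $\widetilde D^\rho$ be the same series for $(k,\infty)$-stable sheaves. By Proposition~\ref{prop:limit} and Lemma~\ref{lem:twist},
\begin{equation}\label{eq:limit}
\lim_{\rho\to-\infty}D^\rho=\DT_\beta\quad\text{coefficientwise}.
\end{equation}

Use the variables $q$ and $u=q^\rho Q$. Adding $\sff$ to a class multiplies its monomial by $(-1)^\rho u^{-1}$. So the power of $q$ records the coset of $\Lambda_k$. By Proposition~\ref{prop:bounded} and Lemma~\ref{lem:finite},
\[
D^\rho\in\Bbbk((u))((q)),\qquad \widetilde D^\rho,\ D^{\rho+1}\in\Bbbk((u^{-1}))((q)).
\]
Applying this to $\rho$ and to $\rho-1$ shows that $D^\rho$ lies in the ring
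\[
B_\rho=\Bbbk[[q^\rho Q,\,q^{1-\rho}Q^{-1}]][q^{-1}].
\]
Proposition~\ref{prop:wall}(i) reads $D^{\rho+1}=\eta_{(-\rho)}(u^{-1})\widetilde D^\rho$. To absorb this factor, put
\[
\Theta_\rho=\prod_{j>-\rho}\eta_{(j)}(q^jQ^{-1})\in1+q\,\Bbbk[u^{-1}][[q]],\qquad E^\rho=D^\rho/\Theta_\rho\in B_\rho .
\]
Then
\begin{equation}\label{eq:E}
E^{\rho+1}=\widetilde D^\rho/\Theta_\rho .
\end{equation}
In any fixed ring $B_{\rho_0}$, the series $\Theta_\rho$ tends to $1$ as $\rho\to-\infty$. So \eqref{eq:limit} implies:
\begin{equation}\label{eq:stable}
\text{if $E^\rho$ is the same formal series for all $\rho\leq\rho_0$, then it equals $\DT_\beta$.}
\end{equation}
We also put $\Pi(Q)=\prod_{j\geq1}\eta_{(j)}(q^jQ)$, so that $\Theta_0=\Pi(Q^{-1})$.

\subsection{Positive genus}
Let $g\geq1$. By Proposition~\ref{prop:wall}(iii) and Lemma~\ref{lem:finite}(ii), we have $\widetilde D^\rho=D^\rho$. By \eqref{eq:E} and \eqref{eq:stable}, $\DT_\beta$ lies in every $B_\rho$. It therefore converges $q$-adically at every nonzero $Q$ in the algebraic closure of $\BQ((q))$.

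By \cite[Section 1.1]{BM}, the quotient $f_\beta=\DT_\beta/\DT_0$ is rational and satisfies \eqref{eq:weyl}, and $\PT_0=\Pi$. A nonzero pole of $f_\beta$ must be a zero of $\DT_0$, so it has the form $q^{-j}$ with $j\geq1$. By \eqref{eq:weyl} the set of such poles is stable under inversion, so it is empty. This proves Theorem~\ref{thm:main} for $g\geq1$.

\subsection{Rationality in genus zero}
From now on $W\cong\BF_e$. Write $c_1(\CO_p(k-1))=-\frac{k-1}2K_W+\tau\sfb$. Then $2\tau$ is an integer congruent to $e(k-1)$ modulo $2$. Grothendieck--Riemann--Roch gives
\[
\sfs=e^{-kW/2}\big(e^{W/2}-e^{-W/2}+\tau\sfb\big),\qquad \sff=e^{-kW/2}\,\sfb .
\]
We have $W^3=8$, $W\cdot c_2(X)=-4$ and $W^2=-2\sigma-(e+2)\sfb$, where we take for $\sigma$ a section of self-intersection $-e$. For $\alpha=(r,\beta,n)$ it follows that
\[
\nu=\sfw\cdot\beta-\rho^2-\tau\rho,\qquad \chi(\sfs+j\sff,\alpha)=\nu-j\rho .
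\]
Adding $\sfs$ changes $(\rho,\beta)$ to $(\rho+2,\ \beta+\frac{\rho+1}2W^2-\tau\sfb)$. Comparing also the top components of $e^{kW/2}\alpha$, we see that the cosets of $\Lambda_k$ are the level sets of
\[
\gamma=\beta+\lfloor\rho^2/4\rfloor\sigma\bmod\BZ\sfb,\qquad
\bar n=n+\tfrac12\rho\,\sfw\cdot\beta-\tfrac16(\rho^3-\rho).
\]
In particular, adding $\sfs+j\sff$ changes $n$ by $\nu-j\rho+1+e(\rho+1)$ modulo $2$. So the sign $\epsilon(\alpha)=(-1)^{n+e\lfloor\rho^2/4\rfloor}$ satisfies
\[
\epsilon(\alpha+\sfs+j\sff)=(-1)^{\nu-j\rho+1}\epsilon(\alpha).
\]

Fix $k$ and $\gamma$, and sum over all classes with this $\gamma$:
\[
Z^j=\sum_\alpha\epsilon(\alpha)\,D_j(\alpha)\,x^\rho u^{-\nu/2}q^{\bar n}.
\]
Proposition~\ref{prop:wall}(ii) becomes $Z^{j+1}=\mu_j(Z^j)$. By Lemma~\ref{lem:finite}, the coefficient of each power of $q$ satisfies all hypotheses of Proposition~\ref{prop:cluster}, and the limits for $j\to\mp\infty$ count $(k,\mp\infty)$-stable sheaves. We obtain series $Z_\rho$ in $q$ whose coefficients are rational in $u^{1/2}$. Their expansions at $u=0$ are
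\begin{equation}\label{eq:ZD}
Z_\rho=(-1)^{e\lfloor\rho^2/4\rfloor}\,u^{(\rho^2+\tau\rho)/2}\,q^{-(\rho^3-\rho)/6}\,Q^{-\sfw\cdot\beta/2}\,D^\rho_{r,\beta},
\end{equation}
where $Q=q^{-\rho}u$ and $\beta=\gamma-\lfloor\rho^2/4\rfloor\sigma$. The expansions at $u=\infty$ are given by the same formula with $\widetilde D^\rho$.

\begin{proposition}\label{prop:rational}
We have $\DT_0=M\,\Pi(Q)$ with $M\in1+q\Bbbk[[q]]$. Let
\[
P_\beta(Q)=\prod_{\substack{m,n\geq1\\ mn\leq A\cdot\beta/a_0}}(1-q_1^nq_2^mQ)(1-q_1^{-n}q_2^{-m}Q).
\]
Then $P_\beta f_\beta\in\Bbbk((q))[Q^{\pm1}]$, and \eqref{eq:weyl} holds. For all $r$ and $\rho$,
\begin{equation}\label{eq:Df}
D^\rho_{r,\beta}=M\,\Pi\,\Theta_\rho\,f_\beta\quad\text{in }B_\rho .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:E} and \eqref{eq:ZD}, the series $E^\rho$ and $E^{\rho+1}$ are the two expansions of one element of $\Bbbk(u)((q))$.

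Let $\rho\leq0$. By the first part of Proposition~\ref{prop:limit}, $Z_{-l}$ vanishes when $l\geq0$ and $l^2>\rho^2+4A\cdot\beta/a_0$. By Proposition~\ref{prop:cluster}(ii), all denominators of our element are cleared by the product of the factors $1-y^lq^\rho Q$ with
\[
l\equiv\rho\bmod2,\qquad \rho^2<l^2\leq\rho^2+4A\cdot\beta/a_0 .
\]
This product divides $P_\beta$, and it equals $1$ for $\rho\ll0$. Hence $E^\rho=\DT_\beta$ for $\rho\ll0$ by \eqref{eq:stable}, and $P_\beta E^\rho=P_\beta\DT_\beta$ for all $\rho\leq0$. In particular
\[
P_\beta D^0=P_\beta\,\DT_\beta\,\Pi(Q^{-1})\in\Bbbk[Q^{\pm1}]((q)).
\]

By Proposition~\ref{prop:cluster}(i), this series is invariant under $Q\mapsto Q^{-1}$ after multiplication by $Q^{-(\sfw\cdot\beta+\deg P_\beta)/2}$. Dividing by the invariant unit $\Pi(Q)\Pi(Q^{-1})$, we get the same symmetry for $P_\beta\DT_\beta/\Pi(Q)$. The exponents of $Q$ in this series are bounded below, so they are also bounded above. For $\beta=0$ they are nonnegative and $P_0=1$, so $\DT_0/\Pi$ is independent of $Q$. This proves all claims but the last.

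Each factor $1-y^aq^bQ$ is a unit in every $B_\rho$, so $M\Pi f_\beta$ has an expansion in each of these rings. Its expansions in $B_\rho$ and $B_{\rho+1}$ come from one element of $\Bbbk(u)((q))$, and either expansion determines this element. The same holds for $E^\rho$ and $E^{\rho+1}$. Since $E^\rho=M\Pi f_\beta$ for $\rho\ll0$, induction on $\rho$ gives \eqref{eq:Df}.
\end{proof}

We now insert \eqref{eq:Df} into \eqref{eq:ZD}. Put
\[
U_\rho(u)=M\,u^{(\tau-1)\rho/2}\prod_{i\geq1}\eta_{(i+\rho)}(q^iu)\,\eta_{(i-\rho)}(q^iu^{-1}).
\]
Using $\zeta_{(c)}(v)=v^c\eta_{(c)}(v)$ and $\sum_{i=1}^{l-1}i(l-i)=(l^3-l)/6$, we obtain for $l\geq0$ with $l\equiv k\bmod 2$
\begin{equation}\label{eq:key}
\begin{aligned}
Z_{-l}(u)&=(-1)^{e\lfloor l^2/4\rfloor}\,U_{-l}(u)\prod_{i=1}^{l-1}\zeta_{(l-i)}(q^iu)\cdot F_{\gamma-\lfloor l^2/4\rfloor\sigma}(q^lu),\\
Z_{l}(u)&=(-1)^{e\lfloor l^2/4\rfloor}\,U_{l}(u)\prod_{i=0}^{l-1}\zeta_{(l-i)}(q^{-i}u)\cdot F_{\gamma-\lfloor l^2/4\rfloor\sigma}(q^{-l}u).
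\end{aligned}
\end{equation}
All factors lie in the localization of $\Bbbk[u^{\pm1/2}]((q^{1/2}))$ at the elements $[y^iu]$. Laurent expansion at $u^{1/2}=y^{i/2}$ is a ring homomorphism on this ring, and it agrees with the usual expansion on rational functions. So we may apply Proposition~\ref{prop:cluster} directly to \eqref{eq:key}. In the next two subsections we fix $k\geq0$ and take $\gamma=\beta+\lfloor k^2/4\rfloor\sigma$.

\subsection{Proof of Theorem~\ref{thm:main}}
Let $y=1$. The coefficient of each power of $Q$ in $f_\beta$ lies in $\BQ(q)$ \cite{Br11}. By Proposition~\ref{prop:rational}, $P_\beta f_\beta\in\BQ(q)[Q^{\pm1}]$, and all nonzero poles of $f_\beta$ are integer powers of $q$. By \eqref{eq:weyl}, it suffices to study $Q=q^k$ with $k\geq0$.

In the first line of \eqref{eq:key}, the factor in front of $F$ is invertible at $u=1$. For $l=k+2m$ the class which occurs is $\beta-m(m+k)\sigma$. So we can take $N=k+2m_k(\beta)$ in Proposition~\ref{prop:cluster}(ii), and this gives the bound in (i). If $\beta=m(m+k)\sigma$, then $m_k(\beta)=m$, and $Z_{-N}(1)\neq0$ because $F_0=1$. By Proposition~\ref{prop:cluster}(iv), the bound is attained.

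For (ii), observe that $U_\rho=U_0\kappa^\rho$ for a series $\kappa(u)$ with $\kappa(1)=1$. So \eqref{eq:key} reads
\[
[u]^\rho Z_\rho=(-1)^{e\lfloor\rho^2/4\rfloor}\,U_0\,\kappa^\rho\,R_{-\rho}(u)\,F_{\gamma-\lfloor\rho^2/4\rfloor\sigma}(q^{-\rho}u).
\]
The first assertion of Proposition~\ref{prop:cluster}(iv) remains true after dividing the terms by $U_0\kappa^\rho$. Indeed, $\kappa^{-\rho}=\sum_i(-\rho\log\kappa)^i/i!$, and $\log\kappa$ vanishes at $u=1$. Write $\rho=-k-2m$, and take for $P$ the polynomial $\binom{m+k}k$ of degree $k$. The resulting sum has a pole of order at most $k$. Dividing by $R_k(u)$, which has a pole of order exactly $k$, gives \eqref{eq:recursion}. \qed

\begin{proof}[Proof of Corollary~\ref{cor:dominant}]
The class $\beta+j\sfb$ contributes the power $Q^{-\sfw\cdot(\beta+j\sfb)/2}$ to $Q^{-\sfw\cdot\beta/2}\PT_\beta$. Since $\PT_0=\Pi$ is a known power series, the given invariants determine the coefficients of the nonpositive powers of $Q$ in $F_\beta$. By induction on $A\cdot\beta$, Theorem~\ref{thm:main} and \eqref{eq:weyl} determine its principal parts at all nonzero points. These data determine $F_\beta$, because a symmetric Laurent polynomial with only positive exponents is zero.
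\end{proof}

\subsection{Proof of Theorem~\ref{thm:refined}}
In the refined case $P_\beta$ has simple roots. By Proposition~\ref{prop:rational} it remains to prove \eqref{eq:zam}, which also shows that there is no pole when $mn>d(\beta)$. First let $n\geq m$, and put $k=n-m$ and $l=n+m$. Then $q_1^nq_2^m=q^ky^l$ and $q_1^nq_2^{-m}=q^ly^k$.

For every $c\in\BZ$, the functions $\eta_{(c)}(v)$ and $\zeta_{(c)}(v)$ are the products of $(1-y^av)^{-1}$ and of $[y^av]^{-1}$ over the monomials $y^a$ of
\[
\chi_c=(y+y^{-1})\frac{y^c-y^{-c}}{y-y^{-1}},
\]
counted with signed multiplicity. The expression $y^k\chi_{i-l}+y^{-k}\chi_{i+l}$ is symmetric in $k$ and $l$. Hence $U_{-l}(y^k)=U_{-k}(y^l)$. Now Proposition~\ref{prop:cluster}(iii) and \eqref{eq:key} show that the residue is $(-1)^{emn}F_{\beta-mn\sigma}(q^ly^k)$ times
\begin{equation}\label{eq:product}
\frac{1}{\prod_{a=1}^m[y^{2a}]\prod_{a=1}^{m-1}[y^{2a}]}\cdot
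\frac{\prod_{c=1}^{l-1}\zeta_{(l-c)}(q^cy^k)}{\prod_{c=1}^{k-1}\zeta_{(k-c)}(q^cy^l)} .
\end{equation}

We compare this with the product in \eqref{eq:zam}, sorted by the exponent $i-j$ of $q$. The factors with $i=j$ give $(-1)^{m-1}$ times the first fraction in \eqref{eq:product}. There are $2mn-m$ factors with $i<j$. Inverting their arguments contributes $(-1)^m$. After this, the arguments with exponent $c>0$ are the monomials of
\[
q^c(y+y^{-1})\sum_{j=1-m}^{\min(m,\,n-c)}y^{2j+c-1}.
\]
This equals $q^c(y^k\chi_{l-c}-y^l\chi_{k-c})$ for $c<k$, and $q^cy^k\chi_{l-c}$ for $k\leq c<l$. So \eqref{eq:product} is minus the product in \eqref{eq:zam}, as required.

The maps $\mu_j$ and the functions $\eta_{(c)},\zeta_{(c)}$ are unchanged by $y\mapsto y^{-1}$. The same argument therefore proves \eqref{eq:zam} with $(q_1,q_2)$ replaced by $(q_2^{-1},q_1^{-1})$. Apply \eqref{eq:weyl} to that formula. The form $dQ/Q$ changes sign, and so does the product of the $4mn-1$ brackets. The result is \eqref{eq:zam} with $m$ and $n$ interchanged. \qed

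\section{Gromov--Witten theory}\label{sec:gw}

We prove Theorem~\ref{thm:gw}. In this section curve classes are taken modulo $\BZ\sfb$. There are finitely many effective classes of bounded $A$-degree. Indeed, curves in $W$ have class a multiple of $\sigma$. Any other irreducible curve $\Gamma$ satisfies $(cA-W)\cdot\Gamma\leq cA\cdot\Gamma$, and $cA-W$ is ample for $c\gg0$. We can therefore define
\[
\sum_{\beta\neq0}L_\beta z^\beta=\log\sum_\beta F_\beta z^\beta .
\]
The GW/PT correspondence for Calabi--Yau 3-folds, proved by Pardon \cite{Pa}, states that for $q=e^t$
\begin{equation}\label{eq:mnop}
L_\beta=\sum_{h\geq0}(-1)^{h-1}t^{2h-2}\,Q^{-\sfw\cdot\beta/2}G_{h,\beta}(Q).
\end{equation}
By Theorem~\ref{thm:main}, $G_{h,\beta}\in\BQ[Q^{\pm1},(1-Q)^{-1}]$. Since $d(\beta+\beta')\geq d(\beta)+d(\beta')$, it is a Laurent polynomial if $g\geq1$ or $d(\beta)=0$. From now on let $g=0$.

\subsection{The order of the pole}
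Put $Q=e^a$. Then $F_\beta$ and $L_\beta$ are even in $a$, and they lie in the localization of $\BQ[[t,a]]$ at the linear forms $t$ and $a-kt$, for $k\in\BZ$. Each element of this ring is a sum of homogeneous rational functions. Let $\ord$ denote the lowest degree which occurs. It is also the lowest total degree of a monomial in the expansion in $\BQ((a))((t))$.

Let $c_\beta$ be the coefficient of $t^{-2}a^0$ in $L_\beta$. Put $L'_\beta=L_\beta-c_\beta t^{-2}$ and
\[
\sum F'_\beta z^\beta=\exp\sum L'_\beta z^\beta=\exp\Big(-t^{-2}\sum c_\beta z^\beta\Big)\sum F_\beta z^\beta .
\]
The new factor is independent of $a$. So the sums \eqref{eq:recursion} formed with $F'$, where $u=e^{a-kt}$, have no pole along $a=kt$. We claim that
\begin{equation}\label{eq:ord}
\ord F'_\beta\geq-4d(\beta),\qquad \ord L'_\beta\geq-4d(\beta).
\end{equation}

Use induction on $A\cdot\beta$. The difference $F'_\beta-L'_\beta$ is a polynomial in the $F'$ of smaller classes, and it has order at least $-4d(\beta)$ by superadditivity of $d$. If \eqref{eq:ord} fails, then $F'_\beta$ and $L'_\beta$ have the same leading form $\phi$, of degree less than $-4d(\beta)$.

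The ratio $R_{k+2m}/R_k$ has order $-4m(m+k)$. So all terms with $m\neq0$ in \eqref{eq:recursion} have order at least $-4d(\beta)$, and $\phi$ is the leading form of the sum. Thus $\phi$ has no pole along $a=kt$ for $k\geq0$. Being even in $a$, it lies in $\BQ[a^2,t^{\pm1}]$. By \eqref{eq:mnop} it is a combination of monomials $a^{2i}t^{2h-2}$ with $i,h\geq0$. The only such monomial of negative degree is $t^{-2}$, which does not occur in $L'_\beta$. This contradiction proves \eqref{eq:ord}. Hence $G_{h,\beta}$ has a pole of order at most $4d(\beta)+2h-2$ at $Q=1$ when $d(\beta)\geq1$.

\subsection{The leading coefficient}
Let $\phi_d$ be the part of degree $-4d$ of $(-1)^{ed}F'_{d\sigma}$. Consider a decomposition of $d\sigma$ into effective classes $\beta_i$. Comparing $A$-degrees shows that $\sum d(\beta_i)<d$ unless all $\beta_i$ are multiples of $\sigma$. So the part of degree $-4d$ of $(-1)^{ed}L_{d\sigma}$ is the coefficient of $z^d$ in $\log\sum\phi_dz^d$. By \eqref{eq:mnop}, this coefficient has a pole of order at most two along $t=0$.

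The part of degree $-4d$ of \eqref{eq:recursion} prescribes the principal parts of $\phi_d$ along the lines $a=kt$, by formulas independent of $X$ and $e$. Together with the bound along $t=0$, this determines $\phi_d$ inductively. Indeed, two solutions differ by an element of $t^{-2}\BQ[a,t]$ of degree $-4d$, which must vanish. Hence $\gamma_{h,d}$ is universal.

The first two solutions are
\[
\phi_1=\frac2{t^2a^2},\qquad \phi_2=\frac{2a^2+t^2}{t^4a^2(a^2-t^2)^2},
\]
and
\[
\phi_2-\tfrac12\phi_1^2=\frac{5a^2-2t^2}{t^2a^4(a^2-t^2)^2}=\sum_{h\geq0}(3h+5)\,t^{2h-2}a^{-2h-6}.
\]
By \eqref{eq:mnop}, $\gamma_{h,2}=(-1)^{h-1}(3h+5)$. This completes the proof of Theorem~\ref{thm:gw}. \qed

\end{document}
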